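\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\times}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

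\begin{document}
\title[Global continuation without Fredholm conditions]{Global Continuation of Homoclinic and Bounded Solutions without Fredholm Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\"otzsche and Skiba showed that a branch of homoclinic solutions to a nonautonomous difference equation returns to its initial parameter, is unbounded, or approaches the boundary of the domain. At every parameter they require smoothness, exponential dichotomies on both half axes, and limit equations without nontrivial bounded solutions. We prove that smoothness and dichotomies are not needed away from the initial parameter, and that only certain continua of solutions to the limit equations have to be excluded. The associated operator may then be neither Fredholm nor proper. For decaying perturbations of a planar saddle our condition is sharp. The same method gives a global alternative for bounded entire solutions under perturbations which do not decay.
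\end{abstract}
\maketitle

\section{Introduction}
Suppose that $x_{t+1}=g(x_t,\alpha^\ast)$ has a hyperbolic fixed point, and replace the constant $\alpha^\ast$ by $\alpha^\ast+\lambda\mu_t$ with a bounded sequence $(\mu_t)_{t\in\Z}$. For small $\abs{\lambda}$ the implicit function theorem turns the fixed point into a branch of bounded entire solutions \cite{P11}. It does not tell where this branch goes when $\lambda$ becomes large.

P\"otzsche and Skiba \cite[Thm.~4.4]{PS18} answered this question for homoclinic solutions, that is, solutions tending to $0$ as $t\to\pm\infty$, of equations
\begin{equation}
	\tag{$\Delta_\lambda$}\label{deq}
	\boxed{x_{t+1}=f_t(x_t,\lambda).}
\end{equation}
They start from a hyperbolic homoclinic solution $\phi^\ast$ at $\lambda=\lambda^\ast$. Besides boundedness and equicontinuity of the $f_t$, they assume for \emph{all} $\lambda$:
\begin{itemize}
	\item[(P1)] $f_t$ is continuously differentiable in $x$, uniformly in $t$
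	\item[(P2)] the linearization along $\phi^\ast$ has exponential dichotomies on both half axes, with projectors of equal rank
	\item[(P3)] the limit equations are \emph{admissible}, i.e.\ $0$ is their only bounded entire solution
	\item[(P4)] $f_t(0,\lambda)\to0$ as $t\to\pm\infty$.
\end{itemize}
The branch through $(\phi^\ast,\lambda^\ast)$ then returns to $\lambda^\ast$ at a different solution, or each of its halves is unbounded or reaches the boundary of the domain. The proof uses the degree for proper Fredholm maps. Conditions (P1), (P2) and (P4) provide a Fredholm map of index $0$, and (P3) makes it proper.

These conditions leave out natural situations. By (P2), a branch cannot be followed through a parameter at which hyperbolicity is lost at $t=\pm\infty$. Condition (P3) fails as soon as a limit equation has a second fixed point. Finally, (P4) excludes persistent forcing, a restriction pointed out in \cite{PS18}.

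\subsection{Results and structure}
Our main result, Thm.~\ref{thmmain}, contains \cite[Thm.~4.4]{PS18} and improves it in three respects:
\begin{itemize}
	\item Conditions (P1) and (P2) are dropped. Hyperbolicity of the one solution $\phi^\ast$ suffices, and for $\lambda\neq\lambda^\ast$ the $f_t$ need only be equicontinuous.
	\item Condition (P3) is replaced by the absence of certain continua of solutions to the limit equations. This admits horseshoes and nonproper operators. For a planar saddle, the new condition holds precisely when the alternatives of the theorem are valid for all decaying perturbations (Thm.~\ref{thmsaddle}).
	\item Without (P4), the alternatives hold for bounded entire solutions in the norm of $\ell^\infty$, provided the branches of the limit equations neither fold nor bifurcate. Some such proviso is needed (Example~\ref{exmandel}).
\end{itemize}

The idea is to switch the parameter off slowly. We use $\lambda$ for $\abs{t}\leq N$, use $\lambda^\ast$ for $\abs{t}\geq2N$, and interpolate in between. The resulting problems are locally compact perturbations of a homeomorphism, so the Leray--Schauder degree applies. An abrupt switch could create spurious solutions near $\abs{t}=N$. A slow switch is not seen by the limit equations, and this lets us pass to the limit $N\to\infty$ along connected sets of solutions.

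Sect.~\ref{sec2} contains the hypotheses and Sect.~\ref{sec3} treats the cut-off problems. The main theorem is proved in Sect.~\ref{sec4}, and Sect.~\ref{sec5} gives applications and counterexamples. Two appendices list the standard facts on the degree and on continua which we use.

As for related work, the shape of our alternatives is that of \cite{PS18} and goes back to global implicit function theorems as in \cite{AY76} and \cite[Thm.~II.6.1]{K12}. Continuation and global bifurcation of homoclinic solutions were studied within the Fredholm framework in \cite{PeS12,PS20,LPS24}. L\'opez-G\'omez and Sampedro \cite[Thm.~3.2]{LGS25} recently proved one-sided alternatives and an index sum formula for proper, orientable $C^1$-Fredholm maps. We obtain such a formula for \eqref{deq} without these properties. In the analytic theory of Chen, Walsh and Wheeler \cite{CWW20}, loss of compactness and loss of the Fredholm property appear as additional alternatives.

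Several ingredients of our proof are borrowed. Passing to the limit in continua of approximate problems is a familiar device on unbounded domains, see e.g.\ Toland \cite{T82}. Total disconnectedness as a source of compactness at infinity appears in Rabier \cite{R04}, where connectedness comes from continuous time. Here it comes from the branch. The auxiliary function in Prop.~\ref{propdead} is a complementing map in the sense of \cite{FMP83}. We are not aware of an earlier use of the slow cut-off in global continuation.

\subsection{Notation and sequence spaces}
We equip $\R^d$ with the Euclidean norm. Closed balls are denoted by $\bar B_\rho(x)$ and Lipschitz constants by $\lip$. The space $\ell^\infty$ of bounded sequences $(\phi_t)_{t\in\Z}$ in $\R^d$ carries the supremum norm, and $\ell_0$ is the subspace of sequences with two-sided limit $0$. Compact subsets of $\ell_0$ decay uniformly. For open $\Omega\subseteq\R^d$, let $\ell_c^\infty(\Omega)$ consist of the sequences with values in some compact subset of $\Omega$. This set is open in $\ell^\infty$.

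A \emph{continuum} is a nonempty compact connected set. Topological notions in $\ell^\infty\tm\R$ refer to the norm, unless the word \emph{pointwise} indicates the product topology. A continuous map is \emph{locally compact} if each point has a neighborhood with relatively compact image. We put $\overline\N:=\N\cup\set{\infty}$.

\section{Nonautonomous difference equations}\label{sec2}
Let $(A_t)_{t\in\Z}$ be a bounded sequence of $d\tm d$-matrices and $\Phi(t,s):=A_{t-1}\cdots A_s$ for $s\leq t$. It has an \emph{exponential dichotomy} (ED) on $\Z$ if there are projections $P_t$ and constants $k\geq1$, $\alpha\in(0,1)$ such that $P_{t+1}A_t=A_tP_t$, each $A_t:\ker P_t\to\ker P_{t+1}$ is bijective, and
$$
	\abs{\Phi(t,s)P_s}\leq k\alpha^{t-s},\qquad
	\abs{(\Phi(t,s)|_{\ker P_s})^{-1}(I-P_t)}\leq k\alpha^{t-s}\quad\text{for }s\leq t.
$$
In this case the operator
\begin{equation}\label{defL}
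	\sL:\ell_0\to\ell_0,\qquad(\sL y)_t:=y_{t+1}-A_ty_t
\end{equation}
has a bounded inverse, given by the Green's function (cf.~\cite[Lemma~4.2(a)]{PS18}). The following is assumed in Sects.~\ref{sec2}--\ref{sec4}.

\begin{hyp}
Let $\Omega\subseteq\R^d$ be open, $\Lambda$ an open interval, $f_t:\Omega\tm\Lambda\to\R^d$ for $t\in\Z$, and let $\phi^\ast\in\ell_c^\infty(\Omega)$ solve $(\Delta_{\lambda^\ast})$ for some $\lambda^\ast\in\Lambda$. Moreover:
\begin{itemize}
	\item[$(H_0)$] On each compact subset of $\Omega\tm\Lambda$ the family $(f_t)_{t\in\Z}$ is uniformly bounded and equicontinuous.
	\item[$(H_1)$] There is a bounded sequence $(A_t)_{t\in\Z}$ with an ED on $\Z$ such that
	\begin{equation}\label{lin}
		\lim_{\rho\searrow0}\,\limsup_{\abs{t}\to\infty}\,
		\lip\bigl(f_t(\cdot,\lambda^\ast)-A_t\bigr)\big|_{\bar B_\rho(\phi_t^\ast)}=0.
	\end{equation}
\end{itemize}
\end{hyp}

We call $\phi^\ast$ \emph{hyperbolic} if $(H_1)$ holds with $\sup_{t\in\Z}$ in place of the upper limit. The same definition applies to other solutions of $(\Delta_{\lambda^\ast})$ in $\ell_c^\infty(\Omega)$. If the derivatives $D_1f_t(\cdot,\lambda^\ast)$ are uniformly bounded and equicontinuous on compact sets, then a solution is hyperbolic whenever its variational equation has an ED on $\Z$.

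Put $z^\ast:=(\phi^\ast,\lambda^\ast)$. A \emph{box} is a set $Q=K^\Z\tm[a,b]$ containing $z^\ast$, where $K\subset\Omega$ is compact and $[a,b]\subset\Lambda$. In the pointwise topology a box is compact and metrizable. Subsets of boxes are called \emph{confined}. Every compact subset of $\ell_c^\infty(\Omega)\tm\Lambda$ is confined. A set of pairs $(\phi,\lambda)$ fails to be confined exactly if it is unbounded, or the values $\phi_t$ come arbitrarily close to $\partial\Omega$, or the parameters come arbitrarily close to $\partial\Lambda$.

We call $(g,\psi^\ast)$ a \emph{limit pair at $\pm\infty$} if there are integers $t_n\to\pm\infty$ such that, for every fixed $t\in\Z$,
\begin{equation}\label{pair}
	f_{t+t_n}\to g_t\text{ locally uniformly on }\Omega\tm\Lambda,\qquad
	\phi_{t+t_n}^\ast\to\psi_t^\ast.
\end{equation}
By $(H_0)$, the Arzel\`a--Ascoli theorem and a diagonal argument, every sequence $t_n\to\pm\infty$ has a subsequence with this property. The corresponding \emph{limit equation} is
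\begin{equation}
	\tag{$\Delta_\lambda^g$}\label{lim}
	\boxed{x_{t+1}=g_t(x_t,\lambda).}
\end{equation}
A \emph{limit continuum at $\pm\infty$} is a pointwise continuum $E$ in some box for which there is a limit pair $(g,\psi^\ast)$ at $\pm\infty$ such that $(\psi^\ast,\lambda^\ast)\in E$ and $\psi$ solves \eqref{lim} for all $(\psi,\lambda)\in E$.

We use two \emph{weak admissibility} conditions. The first concerns homoclinic solutions and the second bounded solutions:
\begin{itemize}
	\item[$(W_0)$] One has $\phi^\ast\in\ell_0$. For every box $Q$ and each sign there are arbitrarily small $\eps>0$ such that no limit continuum $E\subseteq Q$ at $\pm\infty$ satisfies
	\begin{equation}\label{leak}
		\max_{(\psi,\lambda)\in E}\abs{\psi_0}
		=\sup_{(\psi,\lambda)\in E}\ \sup_{\pm t\geq0}\abs{\psi_t}=\eps.
	\end{equation}
	\item[$(W_\infty)$] No limit continuum contains two different points with the same parameter.
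\end{itemize}

\begin{rem}\label{remW}
The following criteria are immediate from the definitions.

(1) If $\phi^\ast\in\ell_0$ and no limit equation has a nonzero solution in $\ell_c^\infty(\Omega)$, then $(W_0)$ holds.

(2) If each limit equation has at most one solution in $\ell_c^\infty(\Omega)$ for each $\lambda$, then $(W_\infty)$ holds.

(3) Suppose that the limit equations do not depend on $\lambda$ and that their solution sets in each $K^\Z$ are pointwise totally disconnected, as for a horseshoe. Then every limit continuum lies in $\set{\psi^\ast}\tm\Lambda$. Hence $(W_\infty)$ holds, and so does $(W_0)$ if $\phi^\ast\in\ell_0$.
\end{rem}

In Sects.~\ref{sec3} and \ref{sec4} we fix one of the two settings
\begin{equation}\label{setting}
	\ell:=\ell_0\text{ and $(W_0)$ holds},\qquad\text{or}\qquad
	\ell:=\ell^\infty\text{ and $(W_\infty)$ holds},
\end{equation}
and study the set
$$
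	Z:=\set{(\phi,\lambda)\in(\ell\cap\ell_c^\infty(\Omega))\tm\Lambda\mid\phi\text{ solves }\eqref{deq}}.
$$

\section{Operators with a slow cut-off}\label{sec3}
For $t\in\Z$ and $N\in\N$ define
$$
	\theta_t^N(\lambda):=\lambda^\ast+\min\set{1,\max\set{0,2-\tfrac{\abs{t}}{N}}}(\lambda-\lambda^\ast),
	\qquad\theta_t^\infty(\lambda):=\lambda.
$$
These values lie between $\lambda^\ast$ and $\lambda$. From $t$ to $t+1$ the cut-off factor changes by at most $1/N$, and it does not change if $\abs{t}>2N$. Therefore, for all $N\in\overline\N$,
\begin{equation}\label{slow}
	\lip\theta_t^N\leq1,\qquad
	\abs{\theta_{t+1}^N(\lambda)-\theta_t^N(\lambda)}\leq\frac{2\abs{\lambda-\lambda^\ast}}{\abs{t}}\quad\text{for }t\neq0.
\end{equation}
Let $X:=\phi^\ast+\ell_0$ and $O:=X\cap\ell_c^\infty(\Omega)$, which is open in $X$. For $N\in\N$ and $(\phi,\lambda)\in O\tm\Lambda$ put
$$
	\sG_N(\phi,\lambda)_t:=\phi_{t+1}-f_t\bigl(\phi_t,\theta_t^N(\lambda)\bigr).
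$$
We write $Z_N:=\sG_N^{-1}(0)$ and $Z_\infty:=Z$. The map $\sG^\ast:=\sG_N(\cdot,\lambda^\ast)$ does not depend on $N$. Its zero set is
$$
	Z^\ast:=\set{\phi\in O\mid\phi\text{ solves }(\Delta_{\lambda^\ast})}.
$$
For $M\subseteq Z^\ast$ we abbreviate $M^\ast:=M\tm\set{\lambda^\ast}$. This is a subset of every $Z_N$.

\subsection{The index}
\begin{lem}[normal form]\label{lemnormal}
There is a homeomorphism $\sH:X\to\ell_0$ such that, for every $N\in\N$, the map $(\phi,\lambda)\mapsto\sG_N(\phi,\lambda)-\sH(\phi)$ is locally compact from $O\tm\Lambda$ to $\ell_0$. In particular, $\sG_N:O\tm\Lambda\to\ell_0$ is continuous and $Z_N$ is a locally compact space.
\end{lem}
\begin{proof}
Take $A_t$ from $(H_1)$ and $\sL$ from \eqref{defL}, and let $c:=1/(2\norm{\sL^{-1}})$. By \eqref{lin} there are $\rho>0$ and $T\in\N$ such that the maps
$$
	r_t(y):=f_t(\phi_t^\ast+y,\lambda^\ast)-\phi_{t+1}^\ast-A_ty,\qquad\abs{t}>T,
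$$
are defined and $c$-Lipschitz on $\bar B_\rho(0)$. They vanish at $0$. The nearest point retraction $\pi:\R^d\to\bar B_\rho(0)$ is $1$-Lipschitz. Setting $\sR(y)_t:=r_t(\pi(y_t))$ for $\abs{t}>T$ and $\sR(y)_t:=0$ otherwise thus defines a $c$-Lipschitz map $\sR:\ell_0\to\ell_0$. By the contraction principle,
$$
	\sH(\phi^\ast+y):=\sL y-\sR(y)
$$
is a homeomorphism from $X$ onto $\ell_0$.

Given $\bar\phi\in O$, choose $T'\geq\max\set{T,2N}$ with $|\bar\phi_t-\phi_t^\ast|<\rho/2$ for $\abs{t}>T'$. If $\phi\in O$ and $\|\phi-\bar\phi\|<\rho/2$, then $\sG_N(\phi,\lambda)_t=\sH(\phi)_t$ for $\abs{t}>T'$ and all $\lambda$. So $\sG_N-\sH$ is locally a continuous map into a finite-dimensional subspace, and hence locally compact. Finally, $Z_N$ is closed in $O\tm\Lambda$ and its points satisfy $\phi=\sH^{-1}(\sH(\phi)-\sG_N(\phi,\lambda))$. It is therefore locally compact.
\end{proof}

We fix such an $\sH$ and use the degree $\deg_\sH$ of App.~\ref{appA}. A set $M\subseteq Z^\ast$ is \emph{isolated} if it is compact and open in $Z^\ast$. Its \emph{index} is
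$$
	\ind M:=\deg_\sH(\sG^\ast,O_0),
$$
where $O_0\subseteq O$ is any open set with $O_0\cap Z^\ast=M$.

\begin{lem}\label{lemodd}
If $\phi\in Z^\ast$ is hyperbolic, then $\set{\phi}$ is isolated and has odd index.
\end{lem}
\begin{proof}
Let $\sL$ be the operator \eqref{defL} for the matrices belonging to $\phi$. Near $\phi$, the map $\sG^\ast-\sL(\cdot-\phi)$ has a Lipschitz constant below $\norm{\sL^{-1}}^{-1}$. So $\sG^\ast$ is injective near $\phi$, and (D4) of App.~\ref{appA} applies.
\end{proof}

\subsection{Compactness along continua}
In this subsection $Q$ is a box and $M\subseteq Z^\ast$ is a compact set with $z^\ast\in M^\ast\subseteq Q$. For $N\in\overline\N$ define
$$
	\Gamma_N=\Gamma_N(Q,M):=\bigcup\set{D\subseteq Z_N\cap Q\mid D\text{ is a continuum meeting }M^\ast}.
$$
The sets $Z_N\cap Q$ need not be compact, but the sets $\Gamma_N$ will turn out to be.

\begin{lem}[limit continua]\label{lemlimit}
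Let $N_n\in\overline\N$, let $D_n\subseteq Z_{N_n}\cap Q$ be continua meeting $M^\ast$, and let $t_n\to\pm\infty$ satisfy \eqref{pair}. Then a subsequence of the sets
$$
	E_n:=\set{\bigl(\phi_{\cdot+t_n},\theta_{t_n}^{N_n}(\lambda)\bigr)\mid(\phi,\lambda)\in D_n}\subseteq Q
$$
converges, in the Hausdorff sense for the pointwise topology, to a limit continuum $E\subseteq Q$ belonging to $(g,\psi^\ast)$.
\end{lem}
\begin{proof}
Each $E_n$ is a pointwise continuum. By (T2) of App.~\ref{appB} we may assume that $E_n$ converges to a pointwise continuum $E$. Choose $(\chi^n,\lambda^\ast)\in D_n\cap M^\ast$. Since $M-\phi^\ast$ is compact in $\ell_0$, we have $\chi_{t+t_n}^n\to\psi_t^\ast$ for each $t$. Thus $(\psi^\ast,\lambda^\ast)\in E$.

Let $(\psi,\mu)\in E$. There are $(\phi^n,\lambda_n)\in D_n$ with $\phi_{\cdot+t_n}^n\to\psi$ pointwise and $\theta_{t_n}^{N_n}(\lambda_n)\to\mu$. By \eqref{slow} also $\theta_{t+t_n}^{N_n}(\lambda_n)\to\mu$ for each fixed $t$. Letting $n\to\infty$ in
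$$
	\phi_{t+t_n+1}^n=f_{t+t_n}\bigl(\phi_{t+t_n}^n,\theta_{t+t_n}^{N_n}(\lambda_n)\bigr)
$$
gives $\psi_{t+1}=g_t(\psi_t,\mu)$.
\end{proof}

The next lemma is the only place where weak admissibility is used directly.

\begin{lem}[uniform tails]\label{lemtail}
For every $\eps>0$ there are $T\in\N$ and $\delta>0$ such that
\begin{equation}\label{tail}
	\bigl|\theta_t^N(\lambda)-\theta_t^{\bar N}(\bar\lambda)\bigr|<\delta
	\quad\Rightarrow\quad\abs{\phi_t-\bar\phi_t}\leq\eps
\end{equation}
for all $\abs{t}\geq T$, $N,\bar N\in\overline\N$, $(\phi,\lambda)\in\Gamma_N$ and $(\bar\phi,\bar\lambda)\in\Gamma_{\bar N}$. If $\ell=\ell_0$, one can even achieve $\abs{\phi_t}\leq\eps/2$ for all these $t$ and $\phi$.
\end{lem}
\begin{proof}
\underline{ad $\ell=\ell_0$}: It suffices to prove the last assertion. If it fails, there are $s_n\in\Z$ with $\abs{s_n}\to\infty$ and continua $D_n\subseteq Z_{N_n}\cap Q$ which meet $M^\ast$ and contain a point with $\abs{\phi_{s_n}}>\eps/2$. We assume $s_n\to+\infty$, the other case being symmetric. Choose $\eps'\in(0,\eps/2)$ as in $(W_0)$ for $Q$ and $+\infty$.

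The function $m_n(\phi,\lambda):=\sup_{t\geq s_n}\abs{\phi_t}$ is continuous. It exceeds $\eps'$ somewhere on $D_n$, and for large $n$ it is smaller than $\eps'$ on $M^\ast$. Lemma~\ref{lemcont}(a) gives a continuum $D_n'\subseteq D_n$ meeting $M^\ast$ with $\max_{D_n'}m_n=\eps'$. As $D_n'\subseteq\ell_0\tm\Lambda$, there are a time $t_n\geq s_n$ and a point of $D_n'$ with $\abs{\phi_{t_n}}=\eps'$.

Pass to a subsequence with \eqref{pair} and apply Lemma~\ref{lemlimit} to $D_n'$ and $t_n$. All points of $E_n$ satisfy $\abs{\psi_t}\leq\eps'$ for $t\geq0$, and one of them satisfies $\abs{\psi_0}=\eps'$. The limit continuum $E$ inherits both properties. So it satisfies \eqref{leak} with $\eps'$, contrary to the choice of $\eps'$.

\underline{ad $\ell=\ell^\infty$}: If the claim fails, there are times $t_n$ with $\abs{t_n}\to\infty$, continua $D_n\subseteq Z_{N_n}\cap Q$ and $\bar D_n\subseteq Z_{\bar N_n}\cap Q$ meeting $M^\ast$, and points $(\phi^n,\lambda_n)\in D_n$, $(\bar\phi^n,\bar\lambda_n)\in\bar D_n$ with
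$$
	\theta_{t_n}^{N_n}(\lambda_n)-\theta_{t_n}^{\bar N_n}(\bar\lambda_n)\to0,\qquad
	\abs{\phi_{t_n}^n-\bar\phi_{t_n}^n}>\eps.
$$
Pass to a subsequence along which $t_n$ has a fixed sign and \eqref{pair} holds. Two applications of Lemma~\ref{lemlimit} give limit continua $E,\bar E$ belonging to the same limit pair. They share the point $(\psi^\ast,\lambda^\ast)$, so $E\cup\bar E$ is a limit continuum. Along a further subsequence the shifted points converge to $(\psi,\mu)\in E$ and $(\bar\psi,\mu)\in\bar E$ with $|\psi_0-\bar\psi_0|\geq\eps$. This contradicts $(W_\infty)$.
\end{proof}

\begin{prop}[compactness]\label{propcomp}
For every $N\in\overline\N$ the following holds:
\begin{itemize}
	\item[(a)] If $N_n\to N$ in $\overline\N$ and $z_n\in\Gamma_{N_n}$, then a subsequence of $(z_n)$ converges pointwise to a point of $\Gamma_N$.
	\item[(b)] $\Gamma_N$ is compact, and its norm and pointwise topologies coincide.
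	\item[(c)] If $(\phi,\lambda^\ast)\in\Gamma_N$, then $\phi\in Z^\ast$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\hat\Gamma_N\supseteq\Gamma_N$ be the set of pointwise limits of sequences $z_n\in\Gamma_{N_n}$ with $N_n\to N$. For fixed $t$ one has $\theta_t^{N_n}=\theta_t^N$ for large $n$. Hence the points of $\hat\Gamma_N$ solve $\phi_{t+1}=f_t(\phi_t,\theta_t^N(\lambda))$. Moreover, the estimates of Lemma~\ref{lemtail} extend to points of $\hat\Gamma_N$, because the premise in \eqref{tail} is a strict inequality. This has two consequences.

First, $\hat\Gamma_N\subseteq Z_N\cap Q$. For finite $N$ we have $\theta_t^N(\lambda)=\lambda^\ast$ when $\abs{t}\geq2N$, so comparison with $z^\ast$ in \eqref{tail} gives $\phi\in X$. For $N=\infty$ and $\ell=\ell_0$, the last assertion of Lemma~\ref{lemtail} gives $\phi\in\ell_0$. For $N=\infty$ and $\ell=\ell^\infty$ there is nothing to check.

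Second, pointwise convergence $(\phi^n,\lambda_n)\to(\phi,\lambda)$ within $\hat\Gamma_N$ implies norm convergence. Indeed, \eqref{slow} and \eqref{tail} yield $\sup_{\abs{t}\geq T}\abs{\phi_t^n-\phi_t}\leq\eps$ as soon as $\abs{\lambda_n-\lambda}<\delta$.

(a): Choose continua $D_n\subseteq Z_{N_n}\cap Q$ which contain $z_n$ and meet $M^\ast$. Along a subsequence, $z_n\to z$ and $D_n\to D$ in the pointwise sense. Here $D\subseteq\hat\Gamma_N$ is a pointwise continuum which contains $z$ and meets $M^\ast$. By the above, $D$ is a norm continuum in $Z_N\cap Q$. Thus $z\in\Gamma_N$.

(b): Apply (a) with $N_n=N$ and use the second consequence.

(c): Compare $(\phi,\lambda^\ast)$ with $z^\ast$ in \eqref{tail}.
\end{proof}

\section{Global branches of entire solutions}\label{sec4}
We first show that a branch through a set of nonzero index has no dead end on either side. Interiors and boundaries of boxes are taken in $\ell^\infty\tm\R$.

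\begin{prop}[dead ends]\label{propdead}
Let $S\subseteq Z$ be a continuum and $M\subseteq Z^\ast$ an isolated set with $z^\ast\in M^\ast\subseteq S$. Then there is a box $Q_0=K^\Z\tm[a,b]$ with $S\subseteq\inte Q_0$ and the following property. Let
$$
	Q=K^\Z\tm[a',b'],\qquad a\leq a'<\lambda^\ast<b'\leq b,
$$
and suppose that a continuous function $q:\Gamma_\infty(Q,M)\to\R$ satisfies
\begin{itemize}
	\item[(i)] $q^{-1}(0)=M^\ast$, and $q(\phi,\lambda)=\lambda-\lambda^\ast$ near $M^\ast$
	\item[(ii)] $q$ does not take both signs on $\Gamma_\infty(Q,M)\cap\partial Q$.
\end{itemize}
Then $\ind M=0$.
\end{prop}
\begin{proof}
(I) \emph{Choice of the box.} The parameters occurring in $S$ form an interval $[a_0,b_0]$, and the values $\phi_t$ occurring in $S$ lie in a compact set $K_0\subset\Omega$. Choose $\eps>0$ such that
$$
	K:=K_0+\bar B_{2\eps}(0)\subset\Omega,\qquad[a_0-\eps,b_0+\eps]\subset\Lambda.
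$$
Let $Q_1:=K^\Z\tm[a_0-\eps,b_0+\eps]$, so that $S\subseteq\Gamma_\infty(Q_1,M)$. Take $T$ and $\delta\leq\eps$ from Lemma~\ref{lemtail} for $Q_1$, $M$ and $\eps$. We put $a:=a_0-\delta/2$ and $b:=b_0+\delta/2$.

Now let $Q$ and $q$ be as in the statement and write $\Gamma_N:=\Gamma_N(Q,M)$, a subset of $\Gamma_N(Q_1,M)$. If $(\phi,\lambda)\in\Gamma_N$ and $\abs{t}\geq T$, then $\theta_t^N(\lambda)\in[a,b]$. So some $(\bar\phi,\bar\lambda)\in S$ satisfies $|\theta_t^N(\lambda)-\bar\lambda|<\delta$, and \eqref{tail} gives $\dist(\phi_t,K_0)\leq\eps$. Hence
\begin{equation}\label{rim}
	\Gamma_N\cap\partial Q=\Gamma_N\cap R\quad\text{for all }N\in\overline\N,
\end{equation}
with the pointwise closed set
$$
	R:=\set{(\phi,\lambda)\in Q\mid\lambda\in\set{a',b'}\text{ or }\phi_t\in\partial K\text{ for some }\abs{t}<T}.
$$
Since $M^\ast\subseteq\inte Q$, the function $q$ has no zero on $\Gamma_\infty\cap R$. We treat the case where $q<0$ on this set. The other case only requires reversing signs below.

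(II) \emph{Passage to finite $N$.} By Prop.~\ref{propcomp}(b), $\Gamma_\infty$ is pointwise closed and $q$ is pointwise continuous. There is a pointwise closed, pointwise neighborhood $U$ of $M^\ast$ in $Q$ with $q=\lambda-\lambda^\ast$ on $\Gamma_\infty\cap U$. By Tietze's theorem we extend $q$ to a pointwise continuous function on $Q$ with $q=\lambda-\lambda^\ast$ on $U$. We claim that
\begin{equation}\label{finite}
	q<0\text{ on }\Gamma_N\cap\partial Q,\qquad\Gamma_N\cap q^{-1}(0)=M^\ast
\end{equation}
for all large $N\in\N$.

If the first assertion failed for infinitely many $N$, then \eqref{rim} and Prop.~\ref{propcomp}(a) would give a point of $\Gamma_\infty\cap R$ with $q\geq0$. Suppose that the second one fails, so that there are $N_n\to\infty$ and zeros $z_n\in\Gamma_{N_n}\setminus M^\ast$ of $q$. A subsequence converges pointwise to a zero of $q$ in $\Gamma_\infty$, that is, to some $(\phi,\lambda^\ast)\in M^\ast$. For large $n$ we then have $z_n\in U$, and so $z_n=(\phi^n,\lambda^\ast)$ with $\phi^n\in Z^\ast\setminus M$. All parameters involved equal $\lambda^\ast$, so \eqref{tail} shows $\phi^n\to\phi$ in norm. This is impossible, since $M$ is open in $Z^\ast$.

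(III) \emph{Degree argument.} Fix $N\in\N$ with \eqref{finite}. From now on we use the norm topology, in which $q$ is continuous as well. Choose an open set $O_0\subseteq O$ with $O_0\cap Z^\ast=M$ and an open interval $J\ni\lambda^\ast$ such that $V_0:=O_0\tm J\subseteq U\cap\inte Q$.

The set $Y:=Z_N\cap Q$ is closed in $X\tm\R$ and locally compact by Lemma~\ref{lemnormal}. Its relatively open subset
$$
	Y_1:=\set{z\in Y\mid z\in\inte Q\text{ or }q(z)<0}\cap\set{z\in Y\mid z\in V_0\text{ or }q(z)\neq0}
$$
contains the compact set $\Gamma_N$ by \eqref{finite}. Lemma~\ref{lemcont}(b) yields a compact, relatively open $Y_0\subseteq Y$ with $M^\ast\subseteq Y_0\subseteq Y_1$. The set
$$
	V:=\bigl((X\tm\R)\cap\inte Q\bigr)\setminus(Y\setminus Y_0)
$$
is open in $O\tm\Lambda$ and satisfies $Z_N\cap V=Y_0\cap\inte Q$. Fix $s_1>\max_{Y_0}q$ and consider
$$
	F_s(z):=(\sG_N(z),q(z)-s),\qquad0\leq s\leq s_1.
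$$
This homotopy is a locally compact perturbation of $\hat\sH(\phi,\lambda):=(\sH(\phi),\lambda)$. The points of $Y_0$ with $q\geq0$ lie in $\inte Q$. So the zero set of the homotopy in $V\tm[0,s_1]$ is the compact set $\set{(z,s)\in Y_0\tm[0,s_1]\mid q(z)=s}$. Since $F_{s_1}$ has no zero in $V$, we get $\deg_{\hat\sH}(F_0,V)=0$.

By the definition of $Y_1$, all zeros of $F_0$ in $V$ lie in $V_0$. On $V_0$ we have $F_0(\phi,\lambda)=(\sG_N(\phi,\lambda),\lambda-\lambda^\ast)$, with zero set $M^\ast\subseteq V$. Excision gives $\deg_{\hat\sH}(F_0,V_0)=0$. Finally, the maps
$$
	(\phi,\lambda)\mapsto\bigl(\sG_N(\phi,\lambda^\ast+s(\lambda-\lambda^\ast)),\lambda-\lambda^\ast\bigr),\qquad0\leq s\leq1,
$$
all have the zero set $M^\ast$ in $V_0$. By (D2) and (D3), $\ind M=\deg_{\hat\sH}(F_0,V_0)=0$.
\end{proof}

Let $C$ be the connected component of $z^\ast$ in $Z$, and define the connected subsets
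$$
	C_\pm:=\bigcup\set{D\subseteq Z\mid D\text{ is a continuum},\ z^\ast\in D,\ \pm(\lambda-\lambda^\ast)\geq0\text{ on }D}.
$$
We say that $Z$ is a \emph{graph near} $z^\ast$ if some open neighborhood of $z^\ast$ in $Z$ equals $\gamma(J)$, where $J\ni\lambda^\ast$ is an open interval and $\gamma(\lambda)=(\phi(\lambda),\lambda)$ is continuous.

\begin{thm}[global continuation in $\ell_0$ and $\ell^\infty$]\label{thmmain}
Assume $(H_0)$, $(H_1)$ and one of the settings \eqref{setting}. Let $\phi^\ast$ be hyperbolic or, more generally, let $\set{\phi^\ast}$ be isolated with nonzero index. Then for each sign exactly one of the following holds:
\begin{itemize}
	\item[(a)] $C_\pm$ is compact, and $M_\pm:=\set{\phi\mid(\phi,\lambda^\ast)\in C_\pm}$ is a subset of $Z^\ast$ containing a solution other than $\phi^\ast$
	\item[(b)] $C_\pm$ is not confined, i.e.\ it is unbounded, or its values approach $\partial\Omega$, or its parameters approach $\partial\Lambda$.
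\end{itemize}
If in case {\rm(a)} all points of $M_\pm$ are isolated in $Z^\ast$, then $M_\pm$ is finite and
\begin{equation}\label{sum}
	\sum_{\phi\in M_\pm}\ind\set{\phi}=0.
\end{equation}
In particular, if they are all hyperbolic, their number is even.

If $Z$ is a graph near $z^\ast$, then in addition exactly one of the following holds:
\begin{itemize}
	\item[(c)] $C\setminus\set{z^\ast}$ has precisely two components, and neither is confined
	\item[(d)] $C\setminus\set{z^\ast}$ is connected.
\end{itemize}
\end{thm}

\begin{rem}
(1) For a hyperbolic $\phi^\ast$ condition $(H_1)$ is automatic. The alternative (a), (b) then needs only $(H_0)$ and weak admissibility.

(2) We check that \cite[Thm.~4.4]{PS18} is a special case, its limit sets being taken in the compact-open topology. Its assumptions imply $(H_0)$, hyperbolicity of $\phi^\ast$ and, by Rem.~\ref{remW}(1), condition $(W_0)$. The implicit function theorem shows that $Z$ is a graph near $z^\ast$. For $\Omega=\R^d$ and $\Lambda=\R$, confined means bounded, so (c) and (d) are the alternatives of the same name in \cite{PS18}.

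If $C$ meets the level $\lambda^\ast$ only in $z^\ast$, then its two halves are retracts of $C$ and hence connected. They contain $C_\pm$, which satisfy (b). In \cite{PS18} the $f_t$ extend continuously to $\overline\Omega$, and admissibility is used for solutions with values in $\overline\Omega$. A bounded half with parameters in a compact subset of $\Lambda$ then decays uniformly, since otherwise shifts of its elements would converge to a nonzero solution of a limit equation. Its closure is therefore compact, and by (b) it meets the boundary of the set of $\Omega$-valued null sequences. This is alternative (b) of \cite{PS18}.
\end{rem}

\begin{proof}[Proof of Thm.~\ref{thmmain}]
In view of Lemma~\ref{lemodd} we have $\ind\set{\phi^\ast}\neq0$ in all cases.

\underline{ad (a), (b)}: Compact sets are confined, so the two cases exclude each other. We treat $C_+$, as $C_-$ is symmetric. Suppose that $C_+$ is confined. Then it lies in a box $Q'$ whose parameter interval has left endpoint $\lambda^\ast$, and $C_+=\Gamma_\infty(Q',\set{\phi^\ast})$. By Prop.~\ref{propcomp}, $C_+$ is a continuum and $M:=M_+$ is a compact subset of $Z^\ast$. We prove:
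\begin{equation}\label{claim}
	\text{if $M$ is open in $Z^\ast$, then }\ind M=0.
\end{equation}
Take $Q_0=K^\Z\tm[a,b]$ from Prop.~\ref{propdead} for $S=C_+$. For $0<\eta\leq\lambda^\ast-a$ put
$$
	Q^\eta:=K^\Z\tm[\lambda^\ast-\eta,b],\qquad\Gamma^\eta:=\Gamma_\infty(Q^\eta,M).
$$
Each $\Gamma^\eta$ is compact, and it is connected because $M^\ast\subseteq C_+\subseteq\Gamma^\eta$. These continua decrease as $\eta\searrow0$. Their intersection is a continuum in $Z$ through $z^\ast$ on which $\lambda\geq\lambda^\ast$, so it equals $C_+$.

The sets $\partial Q_0$ and $(Z^\ast\setminus M)\tm\set{\lambda^\ast}$ are closed in $\ell_c^\infty(\Omega)\tm\Lambda$ and disjoint from $C_+$. By compactness they are disjoint from $\Gamma^\eta$ for some $\eta$. For this $\eta$, the function $q(\phi,\lambda):=\lambda-\lambda^\ast$ equals $-\eta$ on $\Gamma^\eta\cap\partial Q^\eta$. By Prop.~\ref{propcomp}(c), its zero set in $\Gamma^\eta$ is $M^\ast$. Now Prop.~\ref{propdead} gives \eqref{claim}.

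By \eqref{claim} we have $M\neq\set{\phi^\ast}$, which proves (a). If all points of the compact set $M$ are isolated in $Z^\ast$, then $M$ is finite and open in $Z^\ast$. So \eqref{sum} follows from \eqref{claim} and additivity of the degree. The parity statement follows from Lemma~\ref{lemodd}.

\underline{ad (c), (d)}: Suppose that $C\setminus\set{z^\ast}$ is disconnected. Since $C$ is connected, every nonempty open and closed subset of $C\setminus\set{z^\ast}$ accumulates at $z^\ast$. It therefore contains one of the two arcs $\set{\gamma(\lambda)\mid\lambda\in J,\ \pm(\lambda-\lambda^\ast)>0}$. Consequently $C\setminus\set{z^\ast}$ has exactly two components $G_\pm$, labeled by the arc they contain. The sets $G_\pm\cup\set{z^\ast}$ are closed in $C$.

Assume that $G_+$ lies in a box $Q'$; the case of $G_-$ is symmetric. The retraction $r:C\to G_+\cup\set{z^\ast}$ which maps $G_-$ to $z^\ast$ is continuous. So $S:=r(\Gamma_\infty(Q',\set{\phi^\ast}))$ is a continuum. Take $Q_0$ from Prop.~\ref{propdead} for $S$ and $M=\set{\phi^\ast}$, and put $\Gamma:=\Gamma_\infty(Q_0,M)\subseteq C$. The continuum $r(\Gamma)$ lies in $Z\cap Q'$ and contains $z^\ast$. Hence $r(\Gamma)\subseteq\Gamma_\infty(Q',M)$, and applying $r$ again gives $r(\Gamma)\subseteq S\subseteq\inte Q_0$. This shows $\Gamma\cap\partial Q_0\subseteq G_-$.

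Choose $\eta>0$ with $I:=[\lambda^\ast-\eta,\lambda^\ast+\eta]\subset J$. Define $q:=\lambda-\lambda^\ast$ on $\gamma(I)$ and $q:=\pm\eta$ on $G_\pm\setminus\gamma(\inte I)$. These three sets are closed in $C$ and cover it, and the definitions agree on the overlaps. So $q$ is continuous, and $q|_\Gamma$ satisfies (i) and (ii) of Prop.~\ref{propdead}. We obtain $\ind\set{\phi^\ast}=0$, a contradiction.
\end{proof}

\begin{cor}[a priori bounds]\label{corbounds}
In the situation of Thm.~\ref{thmmain}, suppose that $Z^\ast=\set{\phi^\ast}$ and that $Z\cap(\ell\tm\Lambda_0)$ is confined for every compact $\Lambda_0\subset\Lambda$. Then the connected set $C_-\cup C_+$ contains a solution of \eqref{deq} for every $\lambda\in\Lambda$.
\end{cor}
\begin{proof}
Alternative (a) is excluded, so $C_\pm$ is not confined. Its parameters thus form an interval with endpoint $\lambda^\ast$ which lies in no compact subset of $\Lambda$.
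\end{proof}

\section{Applications}\label{sec5}
In this section $\Omega=\R^d$ and $\Lambda=\R$. Scalar second order equations are understood as planar systems for $x_t=(u_{t-1},u_t)$.

\subsection{Equations without dichotomies}
Consider
\begin{equation}\label{cubic}
	u_{t+1}-2u_t+u_{t-1}=\kappa(\lambda)u_t+u_t^3+\lambda\bigl(b_t+c_t(u_t)\bigr).
\end{equation}
Here $\kappa:\R\to[0,\infty)$ is continuous with $\kappa(0)>0$, the sequence $b$ is bounded, and the continuous functions $c_t:\R\to\R$ tend to $0$ locally uniformly as $\abs{t}\to\infty$. Then $(H_0)$ holds, and $\phi^\ast=0$ is hyperbolic at $\lambda^\ast=0$.

The limit equations have the form \eqref{cubic} with $c_t=0$ and some bounded sequence in place of $b$. Each has at most one bounded solution. Indeed, let $u,v$ be bounded solutions and $w:=u-v$, and suppose that $m:=\sup_tw_t>0$. For $0<\eta<m$ pick $t$ with $w_t>m-\eta$. Then
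$$
	2\eta\geq w_{t+1}-2w_t+w_{t-1}\geq u_t^3-v_t^3\geq\tfrac14(m-\eta)^3,
$$
which is false for small $\eta$. So $u\leq v$, and $u=v$ by symmetry. The same argument gives $Z^\ast=\set{0}$.

By Rem.~\ref{remW} and Thm.~\ref{thmmain}, both $C_-$ and $C_+$ are unbounded in $\ell^\infty\tm\R$. If $b$ decays, the same holds in $\ell_0\tm\R$. Suppose moreover that $\abs{c_t(u)}\leq c(1+u^2)$ with a constant $c$. Then bounded solutions satisfy
$$
	\norm{u}^3\leq(4+\kappa(\lambda))\norm{u}+\abs{\lambda}\bigl(\norm{b}+c+c\norm{u}^2\bigr),
$$
and by Cor.~\ref{corbounds} the branch extends over all $\lambda\in\R$.

Equation \eqref{cubic} need not satisfy (P1) or (P4). Even for $c_t=0$ and decaying $b$, condition (P2) fails wherever $\kappa(\lambda)=0$, since the linearization at $0$ then has the double eigenvalue $1$. For $\kappa(\lambda)=\max\set{0,1-\lambda^2}$ this happens for all $\abs{\lambda}\geq1$.

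\subsection{Asymptotically autonomous planar equations}
Let $g$ be a $C^1$-diffeomorphism of $\R^2$ with a hyperbolic saddle at $0$. Its stable and unstable manifolds are the images of injective immersions $w^s,w^u:\R\to\R^2$ with $w^s(0)=w^u(0)=0$. The images of the open half lines are the four \emph{separatrices}. We call \eqref{deq} a \emph{decaying perturbation} of $g$ if the $f_t$ are continuous and $f_t(x,\lambda)\to g(x)$ locally uniformly as $\abs{t}\to\infty$. Such equations satisfy $(H_0)$.

\begin{thm}[sharpness of $(W_0)$]\label{thmsaddle}
Let $\ell=\ell_0$.
\begin{itemize}
	\item[(a)] If all four separatrices are unbounded, then $(W_0)$ holds for every decaying perturbation of $g$ and every homoclinic solution $\phi^\ast$. So Thm.~\ref{thmmain} applies whenever $\phi^\ast$ is hyperbolic.
	\item[(b)] If some separatrix is bounded, then there is a decaying perturbation of class $C^1$ with a hyperbolic homoclinic solution $\phi^\ast$, such that $Z$ is a graph near $z^\ast$ but neither {\rm(c)} nor {\rm(d)} of Thm.~\ref{thmmain} holds.
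\end{itemize}
\end{thm}
\begin{proof}
(a): Let $E\subseteq K^\Z\tm[a,b]$ be a limit continuum at $+\infty$ satisfying \eqref{leak}. The set $E_0:=\set{\psi_0\mid(\psi,\lambda)\in E}$ is a continuum containing $0$ and a point of norm $\eps$. The full $g$-orbits of its points lie in $K$, and their forward orbits lie in $\bar B_\eps(0)$. For small $\eps$ the stable manifold theorem gives $E_0\subseteq w^s([-1,1])$. So $E_0$ contains an initial arc of a stable separatrix. The images of this arc under $g^{-2n}$, $n\in\N$, exhaust the separatrix and lie in $K$, a contradiction. At $-\infty$ one argues with $g^{-1}$.

(b): Suppose first that $w^s((0,\infty))$ is bounded. Choose linear coordinates in which $Dg(0)$ is diagonal and the first unit vector $e_1$ spans the stable direction. We may parametrize the unstable manifold such that its second component satisfies $w_2^u(\tau)=\tau$ for $\abs{\tau}<\rho$ and some $\rho>0$. Choose $c>0$ with $\abs{w_2^s(\sigma)}\leq c\rho/2$ for $\sigma\geq0$, and set
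$$
	f_{-1}(x,\lambda):=cx+\lambda e_1,\qquad f_t(x,\lambda):=g(x)\quad\text{for }t\neq-1.
$$
At $\lambda^\ast=0$ the solution $\phi^\ast=0$ has a diagonal variational equation with an ED on $\Z$. So it is hyperbolic, and $Z$ is a graph near $z^\ast$ by the implicit function theorem.

Homoclinic solutions are given by $\phi_0=w^s(\sigma)$ and $\phi_{-1}=w^u(\tau)$, subject to $w^s(\sigma)=cw^u(\tau)+\lambda e_1$. The map from $\sigma$ to the forward orbit of $w^s(\sigma)$ is an embedding for the supremum norm. Indeed, compact arcs are attracted to $0$ uniformly, and uniformly close orbits lie in the embedded local stable manifold from a common time on. The same holds for $\tau$ and backward orbits. Eliminating $\lambda$, we see that $Z$ is homeomorphic to
$$
	\tilde Z:=\set{(\sigma,\tau)\in\R^2\mid w_2^s(\sigma)=cw_2^u(\tau)}.
$$
The intersection of $\tilde Z$ with $(0,\infty)\tm(-\rho,\rho)$ is the curve $\tau=w_2^s(\sigma)/c$, $\sigma>0$. It is connected and open in $\tilde Z$, and its closure adds only $(0,0)$. It therefore corresponds to a component $G$ of $C\setminus\set{z^\ast}$. The curve continues to small $\sigma<0$, so (d) fails.

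On $G$, the values $\phi_t$ with $t\geq0$ lie in the bounded separatrix or in its image under $g$. The values with $t<0$ lie on backward orbits of $w^u([-\rho/2,\rho/2])$, and $\lambda e_1=\phi_0-c\phi_{-1}$. So $G$ is bounded and (c) fails.

If an unstable separatrix is bounded, apply this construction to $g^{-1}$ and reverse time by $t\mapsto-1-t$. This is possible because all maps $f_t(\cdot,\lambda)$ are invertible.
\end{proof}

\begin{exam}[forced H\'enon map]
Let $\kappa>9/4$, let $b_t\to0$ as $\abs{t}\to\infty$, and consider
\begin{equation}\label{henon}
	u_{t+1}-2u_t+u_{t-1}=\kappa u_t-u_t^2+\lambda b_t.
\end{equation}
This is a decaying perturbation of $g(u,v)=(v,(2+\kappa)v-v^2-u)$. The eigenvalues of $Dg(0)$ are $\mu^{\pm1}$ with $\mu>4$. We show that the separatrices are unbounded, using a growth argument familiar from complex dynamics.

By Poincar\'e's classical parametrization, the unstable manifold is the curve $\set{(p(z),p(\mu z))\mid z\in\R}$. Here $p$ is a real entire function with $p(0)=0$, $p'(0)=1$ and
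\begin{equation}\label{poincare}
	p(\mu z)+p(z/\mu)=(2+\kappa)p(z)-p(z)^2.
\end{equation}
The function $m(r):=3+\kappa+\max_{\abs{z}\leq r}\abs{p(z)}$ satisfies $m(\mu r)\leq m(r)^2$. So $p$ has order at most $\log2/\log\mu<1/2$. By the Phragm\'en--Lindel\"of principle, a nonconstant entire function of order below $1/2$ is unbounded on every ray. Thus both unstable separatrices are unbounded. The reflection $(u,v)\mapsto(v,u)$ conjugates $g$ to $g^{-1}$, so the stable ones are unbounded too. All conclusions of Thm.~\ref{thmmain} therefore hold for the homoclinic solutions of \eqref{henon}, with $z^\ast=(0,0)$.

Condition (P3) fails because of the fixed point $(\kappa,\kappa)$. In fact, properness itself fails. For small $z>0$ one has $p(\mu z)>p(z)>0$. If $p(\mu z)>p(z)$ held for all $z>0$, then $p$ would be positive on $(0,\infty)$, and by \eqref{poincare} bounded there by $(2+\kappa)^2/4$. Hence $p(\mu z_0)=p(z_0)$ for some $z_0>0$. The nonzero solution $u_t:=p(\mu^tz_0)$ of the unforced equation then satisfies $u_t=u_{1-t}$, so it is homoclinic. Its shifts form a bounded, closed, noncompact subset of $\ell_0$. For every $\lambda$, the operator $\phi\mapsto(\phi_{t+1}-f_t(\phi_t,\lambda))_{t\in\Z}$ is constant on this set.
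\end{exam}

\subsection{Persistent forcing}
In $\ell^\infty$, smoothness and hyperbolicity alone do not yield a global alternative.

\begin{exam}[a fold at infinity]\label{exmandel}
Let $d=1$, $f_t(x,\lambda):=0$ for $t<0$ and $f_t(x,\lambda):=x^2+\lambda$ for $t\geq0$. The solution $\phi^\ast=0$ at $\lambda^\ast=0$ is hyperbolic. For each $\lambda$ there is exactly one entire solution. It vanishes for $t\leq0$ and then follows the critical orbit of $x^2+\lambda$. As is well known, this orbit is bounded precisely for $\lambda\in[-2,\tfrac14]$, and then stays in $[-2,2]$. So for $\ell=\ell^\infty$ neither (a) nor (b) of Thm.~\ref{thmmain} holds. Condition $(W_\infty)$ is violated by the limit continuum of constant solutions $\psi_t\equiv x$ with $\lambda=x-x^2$, $x\in[0,1]$.
\end{exam}

\section{Outlook}
We have shown that $(W_0)$ is sharp only for planar saddles. In higher dimensions a limit continuum need not contain an arc, and the construction in Thm.~\ref{thmsaddle}(b) does not carry over directly. A second question concerns $(W_\infty)$. If $(f,\phi^\ast)$ is one of its own limit pairs, as for periodic data, this condition forbids folds of the branch itself. Thm.~\ref{thmmain} then yields alternative (b), but it says nothing about branches of such equations which do fold. It would be interesting to have a global alternative for those under almost periodic forcing.

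\appendix
\section{Degree}\label{appA}
Let $H$ be a homeomorphism from a metric space $X$ onto a Banach space $Y$, and let $V\subseteq X$ be open. Suppose that $F:V\to Y$ has a compact zero set and that $F-H$ is locally compact. Then $I-F\circ H^{-1}$ is a compact map on the closure of some bounded open neighborhood $V'$ of $H(F^{-1}(0))$. We define $\deg_H(F,V)$ as the Leray--Schauder degree of $F\circ H^{-1}$ on $V'$ at $0$. The standard properties of that degree (see \cite{D85,GD03}) take the following form:
\begin{itemize}
	\item[(D1)] The degree vanishes if $F$ has no zero. It does not change when $V$ is replaced by an open subset containing all zeros, and it is additive over disjoint open sets.
	\item[(D2)] If $(x,s)\mapsto F_s(x)-H(x)$ is locally compact on $V\tm[s_0,s_1]$ and the set $\set{(x,s)\mid F_s(x)=0}$ is compact, then $\deg_H(F_s,V)$ does not depend on $s$.
	\item[(D3)] Let $J\ni\lambda^\ast$ be an open interval. Relative to $(x,\lambda)\mapsto(H(x),\lambda)$, the map $(x,\lambda)\mapsto(F(x),\lambda-\lambda^\ast)$ has degree $\deg_H(F,V)$ on $V\tm J$.
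	\item[(D4)] If $F$ is injective and has a zero, then $\deg_H(F,V)$ is odd.
\end{itemize}
For (D4), let $y_0$ be the zero of $\tilde F:=F\circ H^{-1}$. The compact fields
$$
	v\mapsto\tilde F\bigl(y_0+\tfrac{1}{1+s}v\bigr)-\tilde F\bigl(y_0-\tfrac{s}{1+s}v\bigr),\qquad0\leq s\leq1,
$$
do not vanish on a small sphere around $0$. The field with $s=1$ is odd, so Borsuk's theorem applies.

\section{Continua}\label{appB}
In a compact metric space $Y$ the following facts hold (see \cite[Chs.~I, IV, V]{N92}):
\begin{itemize}
	\item[(T1)] If no continuum meets both of two closed sets $Y',Y''$, then $Y$ is the disjoint union of two compact sets containing $Y'$ and $Y''$, respectively.
	\item[(T2)] Every sequence of continua has a subsequence converging to a continuum in the Hausdorff metric.
	\item[(T3)] The intersection of a nested family of continua is a continuum.
\end{itemize}
We record two well-known consequences of (T1).

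\begin{lem}\label{lemcont}
{\rm(a)} Let $D$ be a continuum, $m:D\to\R$ continuous and $z\in D$ with $m(z)<\eps\leq\max_Dm$. Then some continuum $D'\subseteq D$ contains $z$ and satisfies $\max_{D'}m=\eps$.

{\rm(b)} Let $Y$ be a locally compact metric space and $M\subseteq Y$ compact. Suppose that the union $\Gamma$ of all continua in $Y$ meeting $M$ is compact. Then every open $Y_1\supseteq\Gamma$ contains a compact open set $Y_0\supseteq M$.
\end{lem}
\begin{proof}
(a): Otherwise (T1) splits $\set{m\leq\eps}$ into disjoint compact sets $D_1\ni z$ and $D_2\supseteq\set{m=\eps}$. Then $D_1$ and $D_2\cup\set{m\geq\eps}$ disconnect $D$.

(b): Choose an open $U\supseteq\Gamma$ whose closure is compact and lies in $Y_1$. No continuum in $\overline U$ meets both $M$ and $\partial U$. By (T1), $\overline U$ is the disjoint union of compact sets $Y_0\supseteq M$ and $Y_0'\supseteq\partial U$. The set $Y_0=U\setminus Y_0'$ is open.
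\end{proof}

\begin{thebibliography}{99}
\bibitem{AY76} J.C.~Alexander and J.A.~Yorke, \emph{The implicit function theorem and the global methods of cohomology}, J.~Funct.\ Anal.\ 21 (1976), 330--339.
\bibitem{CWW20} R.M.~Chen, S.~Walsh and M.H.~Wheeler, \emph{Global bifurcation for monotone fronts of elliptic equations}, arXiv:2005.00651.
\bibitem{D85} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.
\bibitem{FMP83} P.M.~Fitzpatrick, I.~Massab\`o and J.~Pejsachowicz, \emph{Complementing maps, continuation and global bifurcation}, Bull.\ Amer.\ Math.\ Soc.\ 9 (1983), 79--81.
\bibitem{GD03} A.~Granas and J.~Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.
\bibitem{K12} H.~Kielh\"ofer, \emph{Bifurcation Theory}, 2nd ed., Springer, New York, 2012.
\bibitem{LPS24} I.P.~Longo, C.~P\"otzsche and R.~Skiba, \emph{Global bifurcation of homoclinic solutions}, arXiv:2409.03851.
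\bibitem{LGS25} J.~L\'opez-G\'omez and J.C.~Sampedro, \emph{Global Leray--Schauder continuation for Fredholm operators}, arXiv:2512.08412.
\bibitem{N92} S.B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.
\bibitem{PeS12} J.~Pejsachowicz and R.~Skiba, \emph{Global bifurcation of homoclinic trajectories of discrete dynamical systems}, Cent.\ Eur.\ J.~Math.\ 10 (2012), 2088--2109.
\bibitem{P11} C.~P\"otzsche, \emph{Nonautonomous continuation of bounded solutions}, Commun.\ Pure Appl.\ Anal.\ 10 (2011), 937--961.
\bibitem{PS18} C.~P\"otzsche and R.~Skiba, \emph{Global continuation of homoclinic solutions}, Z.~Anal.\ Anwend.\ 37 (2018), 159--187; arXiv:1706.04139.
\bibitem{PS20} C.~P\"otzsche and R.~Skiba, \emph{A continuation principle for Fredholm maps II: Application to homoclinic solutions}, Math.\ Nachr.\ 293 (2020).
\bibitem{R04} P.J.~Rabier, \emph{Ascoli's theorem for functions vanishing at infinity and selected applications}, J.~Math.\ Anal.\ Appl.\ 290 (2004), 171--189.
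\bibitem{T82} J.F.~Toland, \emph{Global bifurcation for Neumann problems without eigenvalues}, J.~Differential Equations 44 (1982), 82--110.
\end{thebibliography}
\end{document}
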